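\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\bij}{\mathrm{bij}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cE}{\mathscr E}
\newcommand{\cG}{\mathscr G}
\newcommand{\cL}{\mathscr L}
\newcommand{\cM}{\mathscr M}
\newcommand{\cO}{\mathscr O}
\newcommand{\cP}{\mathscr P}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
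\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Euler characteristics of $p$-torsion sheaves on an abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an abelian variety over an algebraically closed field of characteristic $p$. We prove that all perverse $\F_p$-sheaves on $A$ have nonnegative Euler characteristic if and only if no simple factor of $A$ has $p$-rank zero. This confirms an expectation of Baudin, who proved the inequality for ordinary $A$. We deduce it from a structure theorem, valid for every $A$, for cohomology twisted by characters of the pro-$p$ fundamental group: the jump loci are linear, and the vanishing range at each character is explicit. We then obtain Green--Lazarsfeld and Castelnuovo--de Franchis inequalities for the mod $p$ Euler characteristic of varieties of maximal Albanese dimension.
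\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Results of this paper}

\subsubsection{}
A smooth complex projective variety $X$ of maximal Albanese dimension satisfies $\chi(X,\omega_X)\ge 0$, by a theorem of Green--Lazarsfeld \cite{GL87}. Likewise, a perverse sheaf on a complex abelian variety has nonnegative Euler characteristic \cite{FK00}, and Weissauer \cite{We16} proved an $\ell$-adic version in characteristic $p\neq\ell$. Generic vanishing explains these inequalities. A twist by a general local system of rank one preserves the Euler characteristic and kills the cohomology in all degrees but one.

\subsubsection{}
We study the case $\ell=p$. Fix an algebraically closed field $k$ of characteristic $p$ and a power $q$ of $p$, and let $\Fr$ be the absolute $q$th power Frobenius. A \emph{Cartier module} on a proper $k$-scheme $X$ is a coherent sheaf $\cM$ with a map $\theta:\Fr_*\cM\to\cM$. Its semistable cohomology and Euler characteristic are:
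$$
H^i(X,\cM)_{\sst}:=\bigcap_{e\ge0}\theta^eH^i(X,\cM),\qquad
\chi_{\sst}(X,\cM):=\sum_i(-1)^i\dim_kH^i(X,\cM)_{\sst}.
$$
For $q=p$, Cartier modules up to nilpotence are anti-equivalent to constructible perverse $\F_p$-sheaves, and $\chi_{\sst}$ becomes the \'etale Euler characteristic (\cite{Ba23}; see also \cite{EK04}). For example, if $X$ is smooth of dimension $n$, then:
\begin{equation}
\label{eq-omega}
\chi_{\sst}(X,\omega_X)=(-1)^n\chi(X,\F_p).
\end{equation}

\subsubsection{}
Hacon--Patakfalvi \cite{HP16} proved that Cartier modules on an abelian variety $A$ satisfy generic vanishing up to nilpotence. Baudin \cite{Ba23} deduced that the Euler characteristic of a perverse sheaf becomes nonnegative after a general twist of order prime to $p$. This does not determine the sign before twisting, because $\chi_{\sst}$ is not invariant under such twists. In fact $\chi_{\sst}(E,\omega_E)=-1$ for a supersingular elliptic curve $E$.

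For \emph{ordinary} $A$, Baudin proved that $\chi_{\sst}(A,\cM)\ge0$ for all $\cM$ \cite[Proposition E]{Ba25b}. In the remark following that proposition, he states the expectation that the inequality holds whenever $A$ has no simple factor of $p$-rank zero, and leaves this open. We prove it, together with its converse.

\begin{mainthm}
\label{thm-A}
For an abelian variety $A$ over $k$, the following are equivalent:
\begin{enumerate}[(a)]
\item Every Cartier module $\cM$ on $A$ satisfies $\chi_{\sst}(A,\cM)\ge0$;
\item No simple factor of $A$ has $p$-rank zero.
\end{enumerate}
\end{mainthm}

\subsubsection{}
We obtain Theorem \ref{thm-A} by twisting with characters of the maximal pro-$p$ quotient $\Gamma_A$ of $\pi_1(A,0)$. This group is a free $\Z_p$-module whose rank is the $p$-rank $r(A)$. Its characters in characteristic $p$ are parametrized by:
$$
S:=\Spec\Lambda,\qquad \Lambda:=\F_q[[\Gamma_A]].
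$$
For an abelian subvariety $B\subset A$, let $S^B\subset S$ be the locus of characters trivial on $\Gamma_B$. For $x\in S$, let $B(x)$ be the largest abelian subvariety $B$ with $x\in S^B$.

Let $X$ be a proper $k$-scheme, $a:X\to A$ a morphism, and $\cM$ a Cartier module on $X$. We construct a bounded complex $C(\cM)$ of finite free $\Lambda$-modules which interpolates the semistable cohomology of the twists of $\cM$. Put:
\begin{align*}
h^i(\cM,x)&:=\dim_{\kappa(x)}H^i(C(\cM)\otimes_\Lambda\kappa(x)),\\
\delta(B)&:=\text{the maximal dimension of a fiber of }\Supp\cM\to A/B.
\end{align*}
The next theorem makes no assumption on $A$.

\begin{mainthm}
\label{thm-B}
In this situation:
\begin{enumerate}[(a)]
\item Each jump locus $\{x\in S: h^i(\cM,x)\ge m\}$ is a finite union of subsets of the form $S^B$;
\item For every $x\in S$ and $i>\delta(B(x))$, we have $h^i(\cM,x)=0$.
\end{enumerate}
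\end{mainthm}

\noindent
Part (a) is an analogue of the linearity theorem of \cite{GL91}. For $X=A$, part (b) says that a character which is nontrivial on every nonzero abelian subvariety kills the higher cohomology of all Cartier modules at once. One consequence is that higher cohomology stays bounded in suitable $\Z_p$-towers (Corollary \ref{cor-tower}).

\subsubsection{}
Here is the application to irregular varieties.

\begin{mainthm}
\label{thm-C}
Let $X$ be a smooth proper variety of dimension $n\ge1$, and let $a:X\to A$ be generically finite onto its image. Suppose that no simple factor of $A$ has $p$-rank zero. Then:
\begin{enumerate}[(a)]
\item $(-1)^n\chi(X,\F_p)\ge0$, with equality if $X$ is not of general type;
\item If $A$ is simple, then $(-1)^n\chi(X,\F_p)\ge r(A)-n$.
\end{enumerate}
\end{mainthm}

\noindent
Baudin proved the inequality in (a) for ordinary $A$, and the equality for weakly ordinary $X$ \cite[Theorems B and C]{Ba25b}. Part (b) is an analogue of the higher-dimensional Castelnuovo--de Franchis inequality of Pareschi--Popa \cite{PP09}, with the $p$-rank in place of the irregularity. To our knowledge it is new even for ordinary $A$. Theorem \ref{thm-syzygy} gives a bound for non-simple $A$.

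The proof of Theorem \ref{thm-C} uses a result of the preprint \cite{Ba25b}, recalled as Theorem \ref{thm-GR}. Theorems \ref{thm-A} and \ref{thm-B} do not depend on it.

\subsubsection{}
We outline the proof of Theorem \ref{thm-B}. The universal character defines a family of line bundles on $A$, hence a morphism:
$$
\iota:\Spec k[[\Gamma_A]]\to A^\vee.
$$
The complex $C(\cM)$ is a descent to $\Lambda$ of a direct summand of the pullback of the Fourier--Mukai transform of $\cM$ along $\iota$.

When $A$ is ordinary, $\iota$ identifies its source with the completion of $A^\vee$ at the origin, so generic information on $A^\vee$ is visible on $S$. In general its source is too small for this, as it has dimension $r(A)$. Our observation is that only the \emph{Zariski closure} of the image of a point matters. A closed subset of $S$ is defined over $\F_q$, so it is stable under multiplication by $q$. A theorem of Pink--Roessler then forces the closure of its image to be linear. In particular, the image of $\iota$ is dense precisely under condition (b) of Theorem \ref{thm-A}.

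\subsubsection{}
Several ingredients come from earlier work. Completed group algebras are used to study generic vanishing in \cite{GaL96}, \cite{BSS18} and \cite{EsK21}. The theorem of Pink--Roessler is applied to cohomology support loci in $A^\vee$ in \cite{PR04}, \cite{HP16} and \cite{Ba25a}. The use of algebraic independence of formal characters to prove the vanishing of a $\mu$-invariant goes back to Sinnott \cite{Si84}. For \'etale $\Z_p$-towers of curves, see Cais--Lewis \cite{CL26}. The use of the syzygy theorem to bound Euler characteristics is due to Pareschi--Popa \cite{PP09}.

\subsection{Organization}

\subsubsection{}
Section \ref{sec-complex} constructs the morphism $\iota$ and the complex $C(\cM)$.

\subsubsection{}
Section \ref{sec-jump} proves Theorem \ref{thm-B}. The main step is Proposition \ref{prop-closure}, which computes the Zariski closures mentioned above.

\subsubsection{}
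Section \ref{sec-euler} treats Euler characteristics and proves Theorems \ref{thm-A} and \ref{thm-C}.

\subsection{Notations}

\subsubsection{}
We write $A^\vee$ for the dual abelian variety and $\cP$ for the normalized Poincar\'e bundle. For an abelian subvariety $B\subset A$, put:
$$
B^\perp:=(A/B)^\vee=\ker(A^\vee\to B^\vee).
$$
The map $B\mapsto B^\perp$ is an inclusion-reversing bijection between abelian subvarieties of $A$ and those of $A^\vee$.

We write $A_0\subset A$ for the largest abelian subvariety of $p$-rank zero. By Poincar\'e reducibility, all simple factors of $A/A_0$ and of $A_0^\perp$ have positive $p$-rank. Condition (b) of Theorem \ref{thm-A} says that $A_0=0$.

\subsubsection{}
Taking the semistable part is an exact functor on finite-dimensional $k$-vector spaces with a $q^{-1}$-linear endomorphism. Hence $\chi_{\sst}$ is additive in short exact sequences.

If $X$ is smooth and proper of dimension $n$, then $\omega_X$ is a Cartier module under the trace of $\Fr$. By Serre duality and Artin--Schreier theory, $H^i(X,\omega_X)_{\sst}$ is dual to $H^{n-i}(X,\F_p)\otimes k$. This gives \eqref{eq-omega}.

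\medskip

\section{The Iwasawa complex of a Cartier module}
\label{sec-complex}

In this section, we map the space of characters of $\Gamma_A$ to the dual abelian variety. We then extract $C(\cM)$ from the Fourier--Mukai transform by semilinear algebra.

\subsection{Characters as line bundles}

\subsubsection{}
By the theorem of Lang--Serre, $\Gamma_A=\varprojlim A[p^m](k)$. Set:
$$
\Lambda=\Lambda_A:=\F_q[[\Gamma_A]],\qquad R=R_A:=k[[\Gamma_A]],\qquad T:=\Spec R.
$$
A basis $\gamma_1,\dots,\gamma_r$ of $\Gamma_A$ identifies these rings with power series rings in the variables $t_j=\gamma_j-1$. Let $\fm$ be the maximal ideal of $\Lambda$. The map $\pi:T\to S$ is faithfully flat, and $R/\fm^mR=k\otimes_{\F_q}\Lambda/\fm^m$. Let $\sigma$ be the continuous automorphism of $R$ which fixes each $t_j$ and raises elements of $k$ to the $q$th power. It fixes $\Lambda$ pointwise.

\subsubsection{}
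Let $B\subset A$ be an abelian subvariety. Since $B(k)$ is divisible, the sequence
$$
0\to\Gamma_B\to\Gamma_A\to\Gamma_{A/B}\to0
$$
is exact. Let $I_B\subset\Lambda$ be the ideal generated by $\gamma-1$ for $\gamma\in\Gamma_B$. Then:
$$
S^B=V(I_B)=\Spec\Lambda_{A/B},\qquad T^B:=\pi^{-1}(S^B)=\Spec R_{A/B}.
$$
Both are integral of codimension $r(B)$. We denote their generic points by $\eta_B$ and $\tau_B$.

\subsubsection{}
For an open ideal $\fa\subset\Lambda$, the tautological character $\Gamma_A\to(\Lambda/\fa)^\times$ defines an \'etale local system $\cL_\fa$ of free $\Lambda/\fa$-modules of rank one on $A$. By \'etale descent, $\cO_A\otimes_{\F_q}\cL_\fa$ is a line bundle $\cE_\fa$ on
$$
A\times_{\F_q}\Spec(\Lambda/\fa)=A\times_k\Spec(R/\fa R),
$$
rigidified along the origin of $A$. Its transition functions on an \'etale cover lie in $(\Lambda/\fa)^\times$, so there is a canonical isomorphism $(\Fr\times\id)^*\cE_\fa\cong\cE_\fa$. This is Katz's construction \cite[\S4.1]{Ka73}. See Zhao \cite[\S1.2, \S2.2]{Zh19} for the version with coefficients in a finite algebra, and for the resulting description of deformations of characters inside a Jacobian.

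By Grothendieck's existence theorem, the $\cE_\fa$ come from a rigidified line bundle $\cE$ on $A_R:=A\times_kT$, with an isomorphism:
\begin{equation}
\label{eq-unit}
(\Fr\times\Spec\sigma)^*\cE\cong\cE.
\end{equation}
The bundle $\cE$ is trivial on the closed fiber. Hence $\cE=(\id\times\iota)^*\cP$ for a unique morphism
$$
\iota=\iota_A:T\to A^\vee,
$$
which sends the closed point to $0$.

\subsubsection{}
The construction is functorial. A homomorphism $f:A\to A'$ induces $\Gamma_A\to\Gamma_{A'}$, hence $f^\sharp:\Spec R_{A'}\to\Spec R_A$. The pullback along $f$ of the tautological local system of $A'$ is obtained from that of $A$ by extension of scalars. Therefore:
\begin{equation}
\label{eq-functorial}
f^\vee\circ\iota_{A'}=\iota_A\circ f^\sharp.
\end{equation}

\begin{lem}
\label{lem-preimage}
For every abelian subvariety $B\subset A$, we have $\iota^{-1}(B^\perp)=T^B$ as sets.
\end{lem}
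\begin{proof}
Apply \eqref{eq-functorial} to the inclusion of $B$ in $A$. The preimage of the closed point under $T\to\Spec R_B$ is $T^B$. So it suffices to show that $\iota_B^{-1}(0)$ is the closed point of $\Spec R_B$. The tangent map of $\iota_B$ at that point is the natural map:
$$
\Hom(\Gamma_B,\F_p)\otimes k=H^1(B,\F_p)\otimes k\to H^1(B,\cO_B).
$$
It is injective by Artin--Schreier theory. Hence the maximal ideal of $\cO_{B^\vee,0}$ generates the maximal ideal of $R_B$.
\end{proof}

\subsection{Semilinear algebra}

\subsubsection{}
An additive endomorphism $\Theta$ of an $R$-module $N$ is \emph{$\sigma^{-1}$-linear} if $\Theta(\sigma(\lambda)n)=\lambda\Theta(n)$ for all $\lambda\in R$ and $n\in N$. Equivalently, it is an $R$-linear map $\sigma_*N\to N$. We write $N^\Theta$ for the $\Lambda$-module $\ker(\Theta-1)$.

\begin{lem}
\label{lem-fitting}
Suppose $N$ is finite free over $R$. Then $N^\Theta$ is finite free over $\Lambda$, and there is a $\Theta$-stable decomposition of $R$-modules, functorial in $(N,\Theta)$:
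$$
N=(N^\Theta\otimes_\Lambda R)\oplus N^{\nil}.
$$
The map $\Theta$ acts on the first summand by $1\otimes\sigma^{-1}$, and is nilpotent on $N^{\nil}/\fm^mN^{\nil}$ for every $m$.
\end{lem}
\begin{proof}
The $k$-vector space $N_m:=N/\fm^mN$ is finite-dimensional. By Fitting's lemma, $N_m=N_m^{\bij}\oplus N_m^{\nil}$, where the summands are the image and the kernel of a large power of $\Theta$. They are $R$-submodules because $\sigma$ is an automorphism. The decomposition is functorial, so it is compatible with the maps $N_{m+1}\to N_m$.

Since $k$ is algebraically closed, Lang's theorem gives $N_m^{\bij}=k\otimes_{\F_q}N_m^\Theta$. Now $N_m^{\bij}$ is free over $R/\fm^mR$, being a summand of a free module, and it equals $N_{m+1}^{\bij}/\fm^mN_{m+1}^{\bij}$. By faithfully flat descent, $N_m^\Theta$ is free over $\Lambda/\fm^m$ and equals $N_{m+1}^\Theta/\fm^mN_{m+1}^\Theta$. The lemma follows by passing to the limit over $m$.
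\end{proof}

\subsection{Construction of the complex}

\subsubsection{}
Let $X$ be a proper $k$-scheme with a morphism $a:X\to A$. We keep the notations $\cE$, $\cP$ and $\cL_\fa$ for their pullbacks along $a$. For a coherent sheaf $\cG$ on $X$, set:
$$
K(\cG):=R\Gamma(X_R,\cG_R\otimes\cE).
$$
Since $\cG_R\otimes\cE$ is flat over $R$, this is a perfect complex of $R$-modules whose formation commutes with base change.

For a scheme-theoretic point $z\in A^\vee$, set:
$$
H^i(\cG;z):=H^i(X_{\kappa(z)},\cG\otimes\cP_z).
$$
If $y\in T$ and $z=\iota(y)$, then functorially in $\cG$:
\begin{equation}
\label{eq-fiber}
H^i(K(\cG)\otimes^L_R\kappa(y))=H^i(\cG;z)\otimes_{\kappa(z)}\kappa(y).
\end{equation}

\subsubsection{}
Let $F:=\Fr\times\Spec\sigma$, an endomorphism of $X_R$. Since $\sigma$ is bijective on both $k$ and $R$, the map $F$ is the base change of $\Fr$ along $X_R\to X$. Thus $(\Fr_*\cG)_R\cong F_*(\cG_R)$. The projection formula and \eqref{eq-unit} give:
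$$
(\Fr_*\cG)_R\otimes\cE\cong F_*(\cG_R\otimes\cE).
$$
As $F$ is finite and lies over $\Spec\sigma$, we obtain a functorial isomorphism:
\begin{equation}
\label{eq-frobenius}
K(\Fr_*\cG)\cong\sigma_*K(\cG).
\end{equation}

\subsubsection{}
Let $(\cM,\theta)$ be a Cartier module on $X$. Represent $K(\cM)$ by a minimal complex $K^\bullet$. This means that its terms are finite free and its differentials vanish modulo $\fm$, so that $K^i/\fm K^i=H^i(X,\cM)$.

By \eqref{eq-frobenius}, $\theta$ induces a morphism $\sigma_*K^\bullet\to K^\bullet$ in the derived category. Its source is a bounded complex of free modules, so it is represented by a $\sigma^{-1}$-linear chain map $\Theta$. The power $\Theta^e$ represents the morphism induced by $\theta^e:\Fr^e_*\cM\to\cM$. We define:
$$
C(\cM)=C^\bullet:=(K^\bullet)^\Theta.
$$
Lemma \ref{lem-fitting} gives a $\Theta$-stable decomposition of complexes:
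\begin{equation}
\label{eq-decomposition}
K^\bullet=(C^\bullet\otimes_\Lambda R)\oplus K^{\bullet,\nil}.
\end{equation}

\begin{prop}
\label{prop-complex}
The complex $C^\bullet$ is a minimal complex of finite free $\Lambda$-modules in degrees $\ge0$. For every open ideal $\fa\subset\Lambda$:
$$
H^i(C^\bullet/\fa C^\bullet)\otimes_{\F_q}k\cong H^i(X,\cM\otimes_{\F_q}\cL_\fa)_{\sst}.
$$
In particular, $C^i$ has rank $\dim H^i(X,\cM)_{\sst}$, and for every $x\in S$:
\begin{equation}
\label{eq-euler}
\chi_{\sst}(X,\cM)=\sum_i(-1)^ih^i(\cM,x).
\end{equation}
\end{prop}

\noindent
Here $\cM\otimes_{\F_q}\cL_\fa$ has the Cartier structure given \'etale locally by $\theta\otimes\id$.

\begin{proof}
Minimality is inherited from $K^\bullet$. By base change, $K^\bullet/\fa K^\bullet$ computes the cohomology of $\cM\otimes_{\F_q}\cL_\fa$, with $\Theta$ inducing the Cartier action. Modulo $\fa$, the map $\Theta$ is bijective on the first summand of \eqref{eq-decomposition} and nilpotent on the second. This proves the displayed isomorphism. Taking $\fa=\fm$ gives the ranks of the $C^i$. Both sides of \eqref{eq-euler} are the alternating sum of these ranks.
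\end{proof}

\begin{rem}
The numbers $h^i(\cM,x)$ do not depend on our choices. Indeed, $K^\bullet$ is unique up to isomorphism, and two homotopic choices of $\Theta$ agree modulo $\fm$. By Nakayama's lemma, the first summand of \eqref{eq-decomposition} for one choice projects isomorphically onto the first summand for the other.
\end{rem}

\medskip

\section{Linearity of the jump loci}
\label{sec-jump}

In this section, we prove Theorem \ref{thm-B}. We show that every point of $S$ leads, through $\iota$, to the generic point of an abelian subvariety of $A^\vee$. At such points, vanishing follows from the theorem of Hacon--Patakfalvi.

\subsection{Zariski closures of characters}

\subsubsection{}
We use the following result of \cite{PR04}, in the form recorded in \cite[Theorem 2.3.6]{HP16}.

\begin{thm}[Pink--Roessler]
\label{thm-PR}
Let $A'$ be an abelian variety over $k$ with no supersingular factor. Let $W\subset A'$ be a reduced closed subscheme with $[p](W)=W$. Then $W$ is a finite union of torsion translates of abelian subvarieties.
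\end{thm}

\begin{prop}
\label{prop-closure}
Let $x\in S$, and let $y\in T$ be the generic point of an irreducible component of $\pi^{-1}(\overline{\{x\}})$.
\begin{enumerate}[(a)]
\item There is a largest abelian subvariety $B=B(x)$ of $A$ with $x\in S^B$.
\item The points $\iota(y)$ and $\iota(\tau_B)$ both equal the generic point of $B^\perp$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\fp\subset\Lambda$ be the prime ideal of $x$. Then $y$ is a minimal prime of $\fp R$, and $\pi(y)=x$ by going down.

Let $\psi$ be the endomorphism of $R$ induced by multiplication by $q$ on $\Gamma_A$. It is $k$-linear and sends $t_j$ to $t_j^q$. Hence $\psi\circ\sigma$ is the $q$th power Frobenius of $R$, which acts trivially on the points of $T$. Thus $\psi$ and $\sigma$ induce mutually inverse bijections of $T$. The automorphism $\sigma$ preserves $\fp R$, so it permutes the finitely many minimal primes of $\fp R$. It follows that $\psi^m$ fixes $y$ for some $m\ge1$. Applying \eqref{eq-functorial} to $f=[q^m]$ gives:
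$$
[q^m](\iota(y))=\iota(y).
$$

Let $Y\subset A^\vee$ be the closure of $\iota(y)$. It is irreducible and satisfies $[q^m](Y)=Y$. It contains $0$, because $y$ specializes to the closed point of $T$. Since $\Gamma_{A_0}=0$, we have $T^{A_0}=T$, so $Y\subset A_0^\perp$ by Lemma \ref{lem-preimage}. Every simple factor of $A_0^\perp$ has positive $p$-rank, so none is supersingular.

Write $q^m=p^c$ and $W:=\bigcup_{0\le j<c}[p^j](Y)$. Then $[p](W)=W$, and $Y$ is an irreducible component of $W$, as all the $[p^j](Y)$ have the same dimension. By Theorem \ref{thm-PR}, $Y$ is a translate of an abelian subvariety. Since it contains $0$, it equals $B^\perp$ for some abelian subvariety $B\subset A$.

For any abelian subvariety $B'\subset A$, Lemma \ref{lem-preimage} now gives:
$$
x\in S^{B'}\iff y\in T^{B'}\iff B^\perp\subset B'^\perp\iff B'\subset B.
$$
This proves (a), and the assertion about $\iota(y)$ in (b).

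Finally, we have $B(\eta_B)\supset B$ because $\eta_B\in S^B$. We have $B(\eta_B)\subset B$ because $x$ is a specialization of $\eta_B$. So the assertion just proved, applied to the pair $(\eta_B,\tau_B)$, shows that $\iota(\tau_B)$ is the generic point of $B^\perp$.
\end{proof}

\subsubsection{}
\label{sec-generic}
Let $\eta$ be the generic point of $S$. It lies in $S^B$ if and only if $r(B)=0$. Hence $B(\eta)=A_0$, and $\iota$ sends the generic point of $T$ to the generic point of $A_0^\perp$.

\subsection{Vanishing up to nilpotence}

\subsubsection{}
Call an inverse system $(V_e)_{e\ge0}$ of vector spaces \emph{essentially zero} if for every $e$ there is $e'\ge e$ such that $V_{e'}\to V_e$ vanishes. This property passes to subsystems, quotients and extensions.

\begin{thm}[Hacon--Patakfalvi]
\label{thm-HP}
Let $\cM$ be a Cartier module on an abelian variety $A'$, and let $\xi$ be the generic point of $A'^\vee$. For $i>0$, the inverse system $(H^i(\Fr^e_*\cM;\xi))_{e\ge0}$ defined by $\theta$ is essentially zero.
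\end{thm}

\noindent
This is the generic stalk of \cite[Corollary 3.1.4]{HP16}; see also \cite[\S1.2]{Ba25a}. In detail, write $\mathrm{FM}(\cG)$ for the Fourier--Mukai transform of the Grothendieck dual of $\cG$. The cited result says that for $i\neq0$, the map
$$
\mathscr H^{-i}\mathrm{FM}(\cM)\to\mathscr H^{-i}\mathrm{FM}(\Fr^e_*\cM)
$$
vanishes for $e\gg0$. By Grothendieck duality, the generic stalk of $\mathscr H^{-i}\mathrm{FM}(\cG)$ is functorially dual to $H^i(\cG;\xi)$, up to the inversion of $A'^\vee$. Applying this to each of the Cartier modules $\Fr^e_*\cM$ gives the statement above.

\subsubsection{}
We return to a Cartier module $\cM$ on $X$ and a morphism $a:X\to A$.

\begin{lem}
\label{lem-leray}
Let $B\subset A$ be an abelian subvariety and $\xi$ the generic point of $B^\perp$. For $i>\delta(B)$, the inverse system $(H^i(\Fr^e_*\cM;\xi))_{e\ge0}$ is essentially zero.
\end{lem}
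\begin{proof}
Let $f:X\to A/B$ be the composite morphism. The line bundle $\cP_\xi$ is the pullback along $f$ of the generic fiber of the Poincar\'e bundle of $A/B$. Since $\Fr$ is finite and commutes with $f$, we have $R^vf_*\Fr^e_*\cM=\Fr^e_*R^vf_*\cM$. In particular, each $R^vf_*\cM$ is a Cartier module on $A/B$. The Leray spectral sequences
$$
E_2^{u,v}(e)=H^u(\Fr^e_*R^vf_*\cM;\xi)\Longrightarrow H^{u+v}(\Fr^e_*\cM;\xi)
$$
form an inverse system. The terms with $v>\delta(B)$ vanish. The terms with $u>0$ form essentially zero systems by Theorem \ref{thm-HP}. Every term with $u+v>\delta(B)$ is of one of these two kinds.
\end{proof}

\subsection{Proof of Theorem \ref{thm-B}}

\subsubsection{}
Fix $x\in S$. Put $B:=B(x)$, and choose $y$ as in Proposition \ref{prop-closure}. We first claim that for all $i$:
\begin{equation}
\label{eq-constant}
h^i(\cM,x)=h^i(\cM,\eta_B).
\end{equation}
The points $y$ and $\tau_B$ have the same image under $\iota$. By \eqref{eq-fiber}, the fibers of $K^\bullet$ at these two points have $i$th cohomology of the same dimension.

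On the other hand, $y$ is a specialization of $\tau_B$. By semicontinuity, for each of the two summands in \eqref{eq-decomposition}, the dimension at $y$ is at least the dimension at $\tau_B$. The sums agree, so equality holds for each summand. For the summand $C^\bullet\otimes_\Lambda R$ this is \eqref{eq-constant}, since $\pi(y)=x$ and $\pi(\tau_B)=\eta_B$.

\subsubsection{}
We prove (a). A jump locus is closed in the Noetherian scheme $S$. Let $x$ be the generic point of one of its irreducible components. By \eqref{eq-constant}, the locus contains $\eta_{B(x)}$, hence the irreducible closed set $S^{B(x)}$. This set contains $x$, so it is the component in question.

\subsubsection{}
We prove (b). Let $i>\delta(B)$, and put $R':=R/I_BR$. The ideal $I_BR$ is stable under $\sigma$, so $\Theta$ acts on $H:=H^i(K^\bullet\otimes_RR')$. By \eqref{eq-frobenius}, the $R'$-linear map $\Theta^e:\sigma^e_*H\to H$ is the map
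$$
H^i(K(\Fr^e_*\cM)\otimes_R^LR')\to H^i(K(\cM)\otimes_R^LR')
$$
induced by $\theta^e$. By \eqref{eq-fiber}, Proposition \ref{prop-closure}(b) and Lemma \ref{lem-leray}, it vanishes at the generic point $\tau_B$ of $\Spec R'$ for some $e$. Thus $\Theta^eH$ is a torsion $R'$-module.

By \eqref{eq-decomposition}, $H^i(C^\bullet\otimes_\Lambda R')$ is a direct summand of $H$ on which $\Theta$ is bijective. It is therefore contained in $\Theta^eH$, so it is torsion. This says that $h^i(\cM,\eta_B)=0$, and we conclude by \eqref{eq-constant}. \qed

\subsection{Growth in $\Z_p$-towers}

\subsubsection{}
Let $\phi:\Gamma_A\to\Z_p$ be a continuous surjection. Let $X_m\to X$ be the pullback of the corresponding \'etale $\Z/p^m$-cover of $A$, and $\cM_m$ the pullback of $\cM$ to $X_m$. Let $B_\phi$ be the largest abelian subvariety $B$ with $\phi(\Gamma_B)=0$.

\begin{cor}
\label{cor-tower}
There are integers $\mu_i,\nu_i\ge0$ such that for $m\gg0$:
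$$
\dim H^i(X_m,\cM_m)_{\sst}=\mu_ip^m+\nu_i.
$$
Moreover, $\mu_i=0$ for $i>\delta(B_\phi)$.
\end{cor}
\begin{proof}
The map $\phi$ induces a surjection $\Lambda\to\F_q[[\Z_p]]=\F_q[[t]]$. Its kernel is a point $x\in S$ with $B(x)=B_\phi$. Let $\fa\subset\Lambda$ be the preimage of $(t^{p^m})$. Then $\Lambda/\fa=\F_q[\Z/p^m]$, and the pushforward of $\cM_m$ to $X$ is $\cM\otimes_{\F_q}\cL_\fa$. By Proposition \ref{prop-complex}, the left hand side is the dimension of $H^i(D/t^{p^m}D)$, where $D:=C^\bullet\otimes_\Lambda\F_q[[t]]$.

Over a discrete valuation ring, $D$ is a direct sum of shifts of free modules and of two-term complexes with differential $t^c$. This gives the formula, with $\mu_i=h^i(\cM,x)$. The last assertion is Theorem \ref{thm-B}(b).
\end{proof}

\begin{rem}
For example, let $A$ be simple, and let $X$ be smooth of dimension $n$ and finite over $A$. Then in every $\Z_p$-tower pulled back from $A$, the dimension of $H^j(X_m,\F_p)$ is eventually constant for $j<n$.
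\end{rem}

\medskip

\section{Euler characteristics}
\label{sec-euler}

In this section, we prove Theorem \ref{thm-A} and refine it to a lower bound in terms of $p$-ranks. We then apply both results to varieties of maximal Albanese dimension.

\subsection{Proof of Theorem \ref{thm-A}}

\subsubsection{}
The implication (b) $\Rightarrow$ (a) is the case $X=A$, $A_0=0$ of the following statement.

\begin{prop}
\label{prop-positive}
Let $\cM$ be a Cartier module on a proper $k$-scheme $X$, and let $a:X\to A$ be a morphism such that $\Supp\cM\to A/A_0$ is finite. Let $\xi$ be the generic point of $A_0^\perp$. Then:
$$
0\le\chi_{\sst}(X,\cM)\le\dim H^0(\cM;\xi).
$$
\end{prop}
\begin{proof}
By \S\ref{sec-generic}, we have $B(\eta)=A_0$, and $\delta(A_0)=0$ by hypothesis. Theorem \ref{thm-B}(b) gives $h^i(\cM,\eta)=0$ for $i>0$. Hence $\chi_{\sst}(X,\cM)=h^0(\cM,\eta)\ge0$ by \eqref{eq-euler}. The upper bound follows from \eqref{eq-decomposition} and \eqref{eq-fiber}, applied at the generic point of $T$.
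\end{proof}

\subsubsection{}
For the converse, suppose that $b:=\dim A_0$ is positive. Since $k$ is algebraically closed, there is an isogeny $A'\to A_0$ such that $A'$ has a principal polarization \cite[\S23]{Mu70}. Let $D\subset A'$ be a theta divisor, and write $\omega:=\omega_{A'}$.

As $A'$ has $p$-rank zero, Frobenius is nilpotent on $H^j(A',\cO)=\bigwedge^jH^1(A',\cO)$ for $j>0$. By Serre duality, $H^i(A',\omega)_{\sst}$ vanishes for $i<b$ and is one-dimensional for $i=b$.

The Cartier structure of $\omega$ extends to $\omega(D)$ through the composite:
$$
\Fr_*(\omega(D))\subset\Fr_*(\omega(qD))=(\Fr_*\omega)(D)\to\omega(D).
$$
The only cohomology of $\omega(D)$ is $H^0(A',\omega(D))=H^0(A',\omega)$, whose semistable part is zero. Therefore:
$$
\chi_{\sst}(A',\omega)=(-1)^b,\qquad\chi_{\sst}(A',\omega(D)/\omega)=-(-1)^b.
$$
One of these numbers is negative. Pushforward along the finite morphism $A'\to A$ preserves $\chi_{\sst}$, so (a) fails. \qed

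\subsection{A lower bound}

\subsubsection{}
Theorem \ref{thm-B} bounds the codimension of the jump loci. Following the method of \cite{PP09}, we turn this into a bound on $\chi_{\sst}$.

\begin{thm}
\label{thm-syzygy}
In the situation of Proposition \ref{prop-positive}, suppose that $H^d(X,\cM)_{\sst}\neq0$ for some $d>0$. Then:
$$
\chi_{\sst}(X,\cM)\ge\min\{r(B)-\delta(B)\},
$$
where $B$ ranges over the abelian subvarieties of $A$ with $\delta(B)>0$. In particular, if $A$ is simple, then $\chi_{\sst}(X,\cM)\ge r(A)-\dim\Supp\cM$.
\end{thm}

\noindent
The range of $B$ is nonempty, since $\delta(A)=\dim\Supp\cM\ge d$. We need two facts about a regular local ring $\Lambda'$ containing a field.
\begin{enumerate}[(i)]
\item (Acyclicity lemma, \cite[Lemme 1.8]{PS73}.) Let $0\to G_\ell\to\dots\to G_0$ be a complex of finite free $\Lambda'$-modules with $\ell\le\dim\Lambda'$. If $H_i(G_\bullet)$ has finite length for all $i>0$, then it vanishes for all $i>0$.
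\item (Syzygy theorem, \cite{EG81}.) Let $c\ge1$, and let $Q$ be a finite $\Lambda'$-module with $\operatorname{depth}Q_\fp\ge\min(c,\operatorname{ht}\fp)$ for all primes $\fp$. If $Q$ is not free, then its rank is at least $c$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm-syzygy}]
Let $c$ be the minimum in the statement. By Proposition \ref{prop-positive}, we may assume $c\ge1$. Put $G_i:=\Hom_\Lambda(C^i,\Lambda)$. Then $G_\bullet$ is a minimal complex of finite free modules in homological degrees $\ge0$, and $G_d\neq0$.

For $x\in S$, the localization of $G_\bullet$ at $x$ is homotopy equivalent to a minimal complex whose $i$th term has rank $h^i(\cM,x)$. Let $\ell(x)$ be the length of this complex, taken to be $0$ if the complex is zero. Theorem \ref{thm-B}(b) gives $\ell(x)\le\delta(B(x))$. Since $x\in S^{B(x)}$, we also have $\operatorname{ht}x\ge r(B(x))$. Hence:
\begin{equation}
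\label{eq-length}
\ell(x)=0\qquad\text{or}\qquad\operatorname{ht}x-\ell(x)\ge c.
\end{equation}

We claim that $H_i(G_\bullet)=0$ for $i>0$. Otherwise, let $x$ be a generic point of the support of $\bigoplus_{i>0}H_i(G_\bullet)$. These modules have finite length at $x$, and $\ell(x)\le\operatorname{ht}x$ by \eqref{eq-length}. This contradicts (i).

So $G_\bullet$ is a minimal free resolution of $Q:=H_0(G_\bullet)$. The module $Q$ is not free because $G_d\neq0$. Its rank is $\chi_{\sst}(X,\cM)$ by Proposition \ref{prop-complex}. By \eqref{eq-length} and the Auslander--Buchsbaum formula, each localization $Q_x$ is either free or of depth at least $c$. Now (ii) gives $\operatorname{rank}Q\ge c$.

If $A$ is simple, then $\delta(0)=0$ by the finiteness hypothesis, so the only subvariety in the range is $B=A$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-C}}

\subsubsection{}
We take $q=p$ and put $Z:=a(X)$. The sheaves $R^ja_*\omega_X$ can contribute to $\chi_{\sst}(X,\omega_X)$. Baudin accounts for them by means of his Grauert--Riemenschneider theorem for Witt vectors.

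\begin{thm}[{Baudin, \cite[Theorem F]{Ba25b}}]
\label{thm-GR}
There is a Cartier submodule $\cM\subset a_*\omega_X$ with $\chi_{\sst}(Z,\cM)=\chi_{\sst}(X,\omega_X)$. Up to nilpotence, it is the image of the restriction map $a_*W_m\omega_X\to a_*\omega_X$ for $m\gg0$.
\end{thm}

\noindent
The second sentence is the construction in the proof of \cite[Proposition 3.5]{Ba25b}. The map $W_m\omega_X\to\omega_X$ is surjective because $X$ is smooth. Hence $a_*\omega_X/\cM$ is nilpotent on the dense open subset of $Z$ over which $a$ is finite.

\subsubsection{}
Regard $\cM$ as a Cartier module on $A$. By \eqref{eq-omega} and Proposition \ref{prop-positive}:
$$
0\le(-1)^n\chi(X,\F_p)=\chi_{\sst}(A,\cM)\le\dim H^0(\cM;\xi),
$$
where $\xi$ is the generic point of $A^\vee$. This proves the inequality in (a).

\subsubsection{}
Suppose the inequality is strict. We show that the bicanonical map of $X$ is generically finite, which finishes the proof of (a). The argument is a familiar one in characteristic zero (compare \cite{EL97}).

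We have $0\neq H^0(\cM;\xi)\subset H^0(\omega_X;\xi)$. So there are a dense open subset $U\subset A^\vee$ and a nonzero section $s$ of $\omega_X\otimes\cP$ over $X\times U$. Choose a general point $w\in X(k)$. Then $a$ is quasi-finite at $w$, and there is a dense open subset $U'\subset U$ such that:
$$
s_\alpha(w)\neq0\quad\text{and}\quad s_{-\alpha}(w)\neq0\qquad\text{for all }\alpha\in U'(k).
$$
The product $s_\alpha s_{-\alpha}$ is a section of $\omega_X^{\otimes2}$ which does not vanish at $w$. In particular, the bicanonical map is defined at $w$.

If this map is not generically finite, it is constant along an irreducible curve through $w$. Let $\nu:Y\to X$ be the normalization of the closure of this curve. The pullbacks to $Y$ of all bicanonical sections are proportional. Hence the divisor
$$
\operatorname{div}(\nu^*s_\alpha)+\operatorname{div}(\nu^*s_{-\alpha})
$$
does not depend on $\alpha\in U'(k)$. Both summands are effective, so the first takes finitely many values. Therefore the homomorphism $A^\vee\to\operatorname{Pic}^0(Y)$ takes finitely many values on $U'$, and so it is zero. By duality, $a\circ\nu$ is constant. This contradicts the quasi-finiteness of $a$ at $w$.

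\subsubsection{}
To prove (b), it suffices by Theorem \ref{thm-syzygy} to show that $H^n(Z,\cM)_{\sst}\neq0$.

For $j>0$, the fibers of $a$ of dimension $\ge j$ lie in a proper closed subset of $X$. So $R^ja_*\omega_X$ is supported in dimension $\le n-j-1$. By the Leray spectral sequence, $H^n(Z,a_*\omega_X)\to H^n(X,\omega_X)$ is surjective. The semistable part of the target is $k$, hence $H^n(Z,a_*\omega_X)_{\sst}\neq0$.

On the other hand, a power of the Cartier operator of $a_*\omega_X/\cM$ has image supported in dimension $<n$. Thus $H^n(Z,a_*\omega_X/\cM)_{\sst}=0$. It follows that $H^n(Z,\cM)_{\sst}$ surjects onto $H^n(Z,a_*\omega_X)_{\sst}$, so it is nonzero. \qed

\begin{rem}
Equality holds in Theorem \ref{thm-C}(b) for a curve inside its Jacobian, when the latter is simple of positive $p$-rank. For non-simple $A$, the same proof gives the bound of Theorem \ref{thm-syzygy}, with $\delta$ computed on $Z$. That bound involves the largest fibers of $Z\to A/B$, whereas the bound over $\mathbb C$ in \cite{PP09} involves only general fibers.
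\end{rem}

\begin{rem}
Suppose $X$ is weakly ordinary, i.e., Frobenius is bijective on every $H^i(X,\cO_X)$. Then $\chi_{\sst}(X,\omega_X)=\chi(X,\omega_X)$. The Albanese variety $A$ of $X$ is ordinary, since $H^1(A,\cO_A)$ injects into $H^1(X,\cO_X)$. If $X$ has maximal Albanese dimension and $A$ is simple, Theorem \ref{thm-C}(b) becomes:
$$
\chi(X,\omega_X)\ge\dim A-\dim X,
$$
which is the inequality of \cite{PP09} in its original form. Without weak ordinarity, our results concern $\chi(X,\F_p)$, and we make no claim about the sign of $\chi(X,\omega_X)$.
\end{rem}

\bigskip

\begin{thebibliography}{BSS18}

\bibitem[Ba23]{Ba23} J.~Baudin, \emph{Duality between Cartier crystals and perverse $\F_p$-sheaves, and application to generic vanishing}, arXiv:2306.05378.

\bibitem[Ba25a]{Ba25a} J.~Baudin, \emph{Generic vanishing theory in positive characteristic}, arXiv:2507.00771.

\bibitem[Ba25b]{Ba25b} J.~Baudin, \emph{On the Euler characteristic of weakly ordinary varieties of maximal Albanese dimension}, arXiv:2507.01797.

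\bibitem[BSS18]{BSS18} B.~Bhatt, C.~Schnell, and P.~Scholze, \emph{Vanishing theorems for perverse sheaves on abelian varieties, revisited}, Selecta Math. \textbf{24} (2018).

\bibitem[CL26]{CL26} B.~Cais and D.~Lewis, \emph{Unramified geometric Iwasawa theory of function fields}, arXiv:2609.17975.

\bibitem[EL97]{EL97} L.~Ein and R.~Lazarsfeld, \emph{Singularities of theta divisors and the birational geometry of irregular varieties}, J. Amer. Math. Soc. \textbf{10} (1997).

\bibitem[EK04]{EK04} M.~Emerton and M.~Kisin, \emph{The Riemann--Hilbert correspondence for unit $F$-crystals}, Ast\'erisque \textbf{293} (2004).

\bibitem[EsK21]{EsK21} H.~Esnault and M.~Kerz, \emph{\'Etale cohomology of rank one $\ell$-adic local systems in positive characteristic}, Selecta Math. \textbf{27} (2021).

\bibitem[EG81]{EG81} E.~G.~Evans and P.~Griffith, \emph{The syzygy problem}, Ann. of Math. \textbf{114} (1981).

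\bibitem[FK00]{FK00} J.~Franecki and M.~Kapranov, \emph{The Gauss map and a noncompact Riemann--Roch formula for constructible sheaves on semiabelian varieties}, Duke Math. J. \textbf{104} (2000).

\bibitem[GaL96]{GaL96} O.~Gabber and F.~Loeser, \emph{Faisceaux pervers $\ell$-adiques sur un tore}, Duke Math. J. \textbf{83} (1996).

\bibitem[GL87]{GL87} M.~Green and R.~Lazarsfeld, \emph{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. \textbf{90} (1987).

\bibitem[GL91]{GL91} M.~Green and R.~Lazarsfeld, \emph{Higher obstructions to deforming cohomology groups of line bundles}, J. Amer. Math. Soc. \textbf{4} (1991).

\bibitem[HP16]{HP16} C.~D.~Hacon and Zs.~Patakfalvi, \emph{Generic vanishing in characteristic $p>0$ and the characterization of ordinary abelian varieties}, Amer. J. Math. \textbf{138} (2016).

\bibitem[Ka73]{Ka73} N.~M.~Katz, \emph{$p$-adic properties of modular schemes and modular forms}, in: Modular functions of one variable III, Lecture Notes in Math. \textbf{350}, Springer, 1973.

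\bibitem[Mu70]{Mu70} D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[PP09]{PP09} G.~Pareschi and M.~Popa, \emph{Strong generic vanishing and a higher-dimensional Castelnuovo--de Franchis inequality}, Duke Math. J. \textbf{150} (2009).

\bibitem[PS73]{PS73} C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES \textbf{42} (1973).

\bibitem[PR04]{PR04} R.~Pink and D.~Roessler, \emph{A conjecture of Beauville and Catanese revisited}, Math. Ann. \textbf{330} (2004).

\bibitem[Si84]{Si84} W.~Sinnott, \emph{On the $\mu$-invariant of the $\Gamma$-transform of a rational function}, Invent. Math. \textbf{75} (1984).

\bibitem[We16]{We16} R.~Weissauer, \emph{Vanishing theorems for constructible sheaves on abelian varieties over finite fields}, Math. Ann. \textbf{365} (2016).

\bibitem[Zh19]{Zh19} Y.~Zhao, \emph{$p$-torsion \'etale sheaves on the Jacobian of a curve}, arXiv:1909.12462.

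\end{thebibliography}

\end{document}
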